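\documentclass[12pt,aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Anomalous magnetohydrodynamics in Bjorken flow to all orders in the chiral anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study relativistic magnetohydrodynamics in Bjorken flow with the chiral magnetic effect and a finite electric conductivity $\sigma$. The known analytic solutions are of first order in the anomaly. We derive solutions that hold to all orders, with errors bounded uniformly in the proper time $\tau$. For a hot plasma they are Kummer functions or convergent series. For a good conductor with any chiral chemical potential they are given by a quadrature. For the full nonlinear equations, including Joule heating and fields that rotate with rapidity, we prove global existence and find the late-time behavior for almost all initial data. When $\sigma$ is proportional to the temperature and the fields do not rotate, the chiral density decays as $\tau^{-1-\gamma}$ with $\gamma>0$, whereas first-order theory gives $1/\tau$. For rotating fields, the sign of one conserved quantity decides whether the chiral charge or the magnetic flux survives.
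\end{abstract}

\maketitle

\section{Introduction}

A magnetic field induces an electric current in a plasma with unequal numbers of right- and left-handed fermions. This is the chiral magnetic effect (CME) \cite{Vilenkin,FKW}. The current changes the electromagnetic (EM) fields, which in turn change the chiral charge through the anomaly and heat the plasma. Anomalous magnetohydrodynamics (MHD) describes this feedback. Its equations are nonlinear and contain the chiral plasma instability \cite{JS,AY}, so analytic solutions are valuable as tests of simulations of heavy ion collisions.

Ideal MHD in Bjorken flow \cite{Bjorken} was solved in Ref.~\cite{Roy}. Siddique, Wang, Pu and Wang \cite{SWPW} added the CME, the anomaly and a constant conductivity. They showed that collinear transverse electric and magnetic fields leave the flow unchanged, and solved the remaining equations to first order in the anomaly coefficient for a hot and a dense equation of state (EoS). This was extended to anisotropic conductivities in Ref.~\cite{WCP}. Peng {\it et al.} \cite{Peng} treated a temperature-dependent conductivity, again to first order. Shokri and Sadooghi found collinear fields whose direction rotates with rapidity \cite{SS1}. They later included a CME generated by an axionlike field, without an anomaly equation for the chiral density \cite{SS2}. Recently Haddadi Moghaddam \cite{HM} solved the resistive Maxwell equations on a fixed Bjorken background in Kummer functions, without the CME or the anomaly.

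More is known for a plasma at rest or in isotropic expansion. In a uniform magnetic field the chiral charge relaxes at a rate proportional to $B^2/\sigma$ \cite{HHYY,FFS}. A single helical mode drives the chiral chemical potential to a tracking value set by its wave number, while the total helicity is conserved \cite{BFR,MT}. The heating that accompanies this process was studied in Ref.~\cite{ALSS}. These mechanisms underlie the results below.

In this work we remove the expansion in the anomaly from the problem of Refs.~\cite{SWPW,Peng}. First, we solve the hot plasma to all orders and show that the neglected heating causes a small error at all times. Second, we solve the case of a good conductor for any ratio of chiral chemical potential to temperature, with heating included. Third, we determine the late-time behavior of the full nonlinear equations with no small parameter, for both fixed and rotating fields. For $\sigma\propto T$ the outcome differs qualitatively from first-order theory.

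Section~\ref{sec:mhd} states the equations and the assumptions on the medium. In Sec.~\ref{sec:bj} we reduce them to ordinary differential equations and prove global existence. The three results are derived in Secs.~\ref{sec:hot}, \ref{sec:dense} and \ref{sec:late}, and discussed in Sec.~\ref{sec:disc}. Section~\ref{sec:sum} is a summary.

Our conventions are $g_{\mu\nu}={\rm diag}(+,-,-,-)$ and $\epsilon^{0123}=1$. The subscripts $0$ and $\infty$ denote initial values and late-time limits, and $f\simeq h$ means $f/h\to1$.

\section{Anomalous magnetohydrodynamics}
\label{sec:mhd}

As in Ref.~\cite{SWPW}, the fluid is inviscid and electrically neutral, with $T_F^{\mu\nu}=(\varepsilon+p)u^\mu u^\nu-pg^{\mu\nu}$. The comoving fields are $E^\mu=F^{\mu\nu}u_\nu$ and $B^\mu=\frac12\epsilon^{\mu\nu\alpha\beta}u_\nu F_{\alpha\beta}$. The equations of motion are
\begin{gather}
\partial_\mu T_F^{\mu\nu}=F^{\nu\lambda}j_\lambda,\qquad
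\partial_\mu F^{\mu\nu}=j^\nu,\qquad
\epsilon^{\mu\nu\alpha\beta}\partial_\nu F_{\alpha\beta}=0,\nonumber\\
\partial_\mu(n_5u^\mu)=-\kappa E^\mu B_\mu,\qquad
j^\mu=\sigma E^\mu+\kappa\mu_5B^\mu .
\label{mhd}
\end{gather}
The same coefficient $\kappa>0$ enters the CME and the anomaly, as the second law requires \cite{SonS}. Reference~\cite{SWPW} writes $eC$ and $e^2C$ in these two places. Dividing its $n_5$ by $e$ gives Eq.~(\ref{mhd}) with $\kappa=eC$.

We take the entropy density $s>0$ and $n_5$ as state variables, so that $d\varepsilon=Tds+\mu_5dn_5$. We make two assumptions.

(i) The function $\varepsilon(s,n_5)$ is smooth, even in $n_5$, and homogeneous of degree $1+c_s^2$ with $0<c_s^2<1$. It satisfies $T>0$ and $\partial^2\varepsilon/\partial n_5^2>0$.

(ii) The function $\sigma(s,n_5)$ is smooth, positive, even in $n_5$, and homogeneous of degree $q$ with $0\le q\le c_s^2$.

The homogeneity in (i) is equivalent to $p=c_s^2\varepsilon$. It also follows from (i) that $\chi\equiv n_5/\mu_5$ is smooth, positive and even in $n_5$. The constant conductivity of Ref.~\cite{SWPW} has $q=0$, and the choice $\sigma\propto T$ of Ref.~\cite{Peng} has $q=c_s^2$.

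The main example is a free massless Dirac gas, for which $c_s^2=1/3$ and
\begin{equation}
p=T^4f(u),\qquad f=c_0+c_1u+c_2u^2,\qquad u=\mu_5^2/T^2,
\label{eos}
\end{equation}
with $(c_0,c_1,c_2)=(7\pi^2/180,\,1/6,\,1/(12\pi^2))$. The Hessian of $p(T,\mu_5)$ has positive diagonal entries and determinant $7\pi^2T^4/45+2T^2\mu_5^2/15+\mu_5^4/(3\pi^2)>0$, which gives the convexity required in (i). The hot EoS $n_5\propto\mu_5T^2$ and the dense EoS $n_5\propto\mu_5^3$ of Ref.~\cite{SWPW} are the limits $u\to0$ and $u\to\infty$.

\section{Equations with longitudinal boost invariance}
\label{sec:bj}

Let $x^0=\tau\cosh\eta$, $x^3=\tau\sinh\eta$ and $u^\mu=(\cosh\eta,0,0,\sinh\eta)$. We consider the transverse comoving fields
\begin{equation}
{\bf E}=E(\tau)\,{\bf m},\qquad{\bf B}=B(\tau)\,{\bf m},\qquad
{\bf m}=(\sin k\eta,\cos k\eta,0),
\label{ansatz}
\end{equation}
where $E$, $B$ and $k$ can have either sign. Thermodynamic quantities depend only on $\tau$. The case $k=0$ is that of Ref.~\cite{SWPW}, and there we assume $B_0\ne0$. The case $k\neq0$ is the rotating configuration of Ref.~\cite{SS1}, which is invariant under a boost combined with a rotation.

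The fluid is neutral and ${\bf j}\times{\bf B}=0$, so the Bjorken velocity solves the Euler equation exactly. Both Gauss laws hold identically. The other Maxwell equations read
\[
\partial_\tau(\tau{\bf B})=-\hat{\bf z}\times\partial_\eta{\bf E},\qquad
\partial_\tau(\tau{\bf E})=\hat{\bf z}\times\partial_\eta{\bf B}-\tau{\bf j},
\]
and they preserve the form (\ref{ansatz}) because $\hat{\bf z}\times\partial_\eta{\bf m}=k{\bf m}$. The anomaly and energy equations are
\[
\partial_\tau(\tau n_5)=\kappa\tau EB,\qquad
\partial_\tau\varepsilon+(\varepsilon+p)/\tau=\sigma E^2+\kappa\mu_5EB .
\]
With $\varepsilon+p=Ts+\mu_5n_5$ they give $T\partial_\tau(\tau s)=\tau\sigma E^2$.

We set the initial time to $\tau_0=1$. It is restored by $\tau\to\tau/\tau_0$, $\sigma\to\sigma\tau_0$ and $\kappa\to\kappa\tau_0$. Define
\begin{gather}
\cE=\tau E,\qquad\cB=\tau B,\qquad N=\tau n_5,\qquad S=\tau s,\nonumber\\
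t=\ln\tau,\qquad\alpha=1-c_s^2,\qquad\beta=c_s^2-q\ge0,\qquad\zeta=\tau^{-\alpha}.
\end{gather}
A dot denotes $d/dt$. A hat denotes a function of state evaluated at $(S,N)$. By homogeneity $\hat\varepsilon=\tau^{1+c_s^2}\varepsilon$, $\hat T=\tau^{c_s^2}T$, $\hat\sigma=\tau^q\sigma$ and $\hat\mu=\tau^{c_s^2}\mu_5=N/\hat\chi$. Without any approximation, Eq.~(\ref{mhd}) becomes
\begin{gather}
\zeta\dot\cE=-\tau^\beta\hat\sigma\cE+(k\zeta-\kappa\hat\mu)\cB,\nonumber\\
\dot\cB=-k\cE,\qquad\dot N=\kappa\cE\cB,\qquad
\dot S=\tau^\beta\hat\sigma\cE^2/\hat T .
\label{ode}
\end{gather}

Direct differentiation gives three identities,
\begin{align}
I&\equiv\cB^2+\frac{2k}{\kappa}N,&\dot I&=0,\label{I}\\
H&\equiv\hat\varepsilon+\frac\zeta2(\cE^2+\cB^2),&
\dot H&=-\frac{\alpha\zeta}2(\cE^2+\cB^2),\label{H}\\
Z&\equiv N+\frac{\kappa\zeta\cB\cE}{\tau^\beta\hat\sigma},&
\dot Z&=\frac{\kappa\cB^2}{\tau^\beta\hat\sigma}(k\zeta-\kappa\hat\mu)
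+\kappa\cE\,\frac{d}{dt}\frac{\zeta\cB}{\tau^\beta\hat\sigma}.\label{Z}
\end{align}
For $k\ne0$, the constant $\kappa I/2k$ is the total helicity of fermions and fields per unit rapidity and transverse area. For $k=0$, $\cB$ is constant, and we omit $\cB^2$ from both parts of Eq.~(\ref{H}).

These identities control every solution. Since $S$ increases and $H$ decreases, $(S,N)$ stays in the set
\begin{equation}
K=\{S\ge S_0,\ \varepsilon(S,N)\le H_0\}.
\end{equation}
This set is compact. The inequality $\varepsilon(S,N)\ge\varepsilon(S,0)\propto S^{1+c_s^2}$ bounds $S$. The inequality $\varepsilon(S,N)\ge\varepsilon(S_0,N)$ bounds $N$, because its right side is even and strictly convex. Hence $\hat T$, $\hat\sigma$ and $\hat\chi$ lie between positive constants, and $\cB$ is bounded by Eq.~(\ref{I}). The first of Eqs.~(\ref{ode}) then gives
\begin{equation}
|\cE|\le\max\Big\{|E_0|,\ \sup_t\,(|k|+\kappa|\hat\mu|)|\cB|/\hat\sigma\Big\},
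\label{Emax}
\end{equation}
since $|\cE|$ decreases whenever it exceeds the second entry. Therefore \emph{the solution exists for all $\tau\ge1$, for any initial data with $s_0>0$.}

Moreover, \emph{$S$, $N$ and $\cB$ have limits as $\tau\to\infty$.} Indeed, $S$ and $H$ are monotonic and bounded, and $H-\hat\varepsilon\to0$. As $\hat\varepsilon$ is strictly increasing in $|N|$, it follows that $|N|$ converges. By continuity $N$ converges, and by Eq.~(\ref{I}) so does $\cB$.

We shall repeatedly use an elementary estimate. Suppose that $\zeta\tau^{-\beta}\dot v=-\varsigma(t)v+h(t)$, with continuous coefficients and $\varsigma\to\varsigma_\infty>0$. Then for any real $\omega$,
\begin{equation}
h=O(\tau^{-\omega})\ \Rightarrow\ v=O(\tau^{-\omega}),\qquad
\tau^\omega h\to c\ \Rightarrow\ \tau^\omega v\to c/\varsigma_\infty .
\label{relax}
\end{equation}
To prove it, use the time $y=\tau^{\alpha+\beta}/(\alpha+\beta)$. The function $V=\tau^\omega v$ obeys $dV/dy=-[\varsigma_\infty+o(1)]V+\tau^\omega h$, and variation of constants gives both claims. A first application to Eq.~(\ref{ode}) shows that every solution satisfies
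\begin{equation}
\tau^\beta\cE\to-\kappa\hat\mu_\infty\cB_\infty/\hat\sigma_\infty .
\label{Elim}
\end{equation}

\section{Analytic solutions}

In the first two subsections we take $k=0$ unless stated otherwise. Then $B=B_0/\tau$, and we write $g=\kappa B_0$. By Eq.~(\ref{H}), the energy density follows from the electric field,
\begin{equation}
\tau^{1+c_s^2}\varepsilon=\varepsilon_0+\frac12(E_0^2-\zeta\cE^2)-\frac\alpha2\int_0^t\zeta\cE^2\,dt' .
\label{energy}
\end{equation}
We denote by $\sigma_0$ and $\chi_0$ the values of $\sigma$ and $\chi$ at $(S_0,0)$.

\subsection{Hot EoS}
\label{sec:hot}

Suppose that $\mu_{5,0}^2/T_0^2$ and $E_0^2/\varepsilon_0$ are small, as in Refs.~\cite{SWPW,Peng}, but let $g$ be arbitrary. We replace $\hat\sigma$ and $\hat\chi$ by $\sigma_0$ and $\chi_0$, and bound the resulting error below. Equation~(\ref{ode}) gives $\cE=\dot N/g$ and
\begin{equation}
\ddot N+\sigma_0\tau^{1-q}\dot N+\lambda\tau^\alpha N=0,\qquad\lambda=g^2/\chi_0 .
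\label{lin}
\end{equation}
In terms of the expansion parameters $a_1$, $a_2$ of Ref.~\cite{SWPW}, we have $\lambda=a_1a_2$ and $gE_0/N_0=a_2$.

Consider first $q=c_s^2$, which includes $\sigma\propto T$. We introduce
\begin{equation}
w=\frac{\sigma_0\tau^\alpha}{\alpha},\qquad
\gamma_0=\frac{\kappa^2B_0^2}{\sigma_0\chi_0},\qquad\nu=\frac{\gamma_0}\alpha .
\end{equation}
The variable $w$ was also used in Ref.~\cite{HM}. With primes denoting $d/dw$, Eq.~(\ref{lin}) becomes
\begin{equation}
wN''+(1+w)N'+\nu N=0,
\label{kummer}
\end{equation}
which is Kummer's equation in $-w$. In terms of the confluent hypergeometric functions $M$ and $U$ \cite{DLMF}, two solutions and their large-$w$ forms are
\begin{equation}
F=\Gamma(1-\nu)M(\nu,1,-w)\simeq w^{-\nu},\qquad
G=e^{-w}U(1-\nu,1,w)\simeq e^{-w}w^{\nu-1}.
\end{equation}
For integer $\nu\geq1$ we take instead $F={\rm Re}[e^{i\pi\nu}U(\nu,1,e^{i\pi}w)]$, which has the same large-$w$ form. Abel's formula gives $FG'-F'G=-e^{-w}/w$, and a standard identity gives $G'=-e^{-w}U(1-\nu,2,w)$. Matching $N$ and $wN'=g\cE/\alpha$ at $w_0=\sigma_0/\alpha$, we obtain
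\begin{equation}
n_5=\frac{A_FF(w)+A_GG(w)}{\tau},\qquad
E=\frac{\alpha w}{g\tau}\,[A_FF'(w)+A_GG'(w)],
\label{sol1}
\end{equation}
where
\begin{align}
A_F&=w_0N_0\,U(1-\nu,2,w_0)+(gE_0/\alpha)\,U(1-\nu,1,w_0),\nonumber\\
A_G&=e^{w_0}\big[w_0N_0F'(w_0)-(gE_0/\alpha)F(w_0)\big].
\end{align}
This solution contains all orders in the anomaly. For $\nu\to0$ we have $F\to1$ and $G\to{\rm E}_1(w)$, the exponential integral. Then $N\to N_0+(gE_0/\alpha)e^{w_0}[{\rm E}_1(w_0)-{\rm E}_1(w)]$, which is the result of Ref.~\cite{Peng}.

For general $q$, including constant $\sigma$, we use the Frobenius method. Let $d_{ij}=i(1-q)+j\alpha$ and
\begin{gather}
Y(\tau;z)=\sum_{i,j\ge0}b_{ij}(z)\,\tau^{z+d_{ij}},\qquad b_{00}=1,\nonumber\\
(z+d_{ij})^2\,b_{ij}=-\sigma_0(z+d_{i-1,j})\,b_{i-1,j}-\lambda\,b_{i,j-1}\qquad(i+j\ge1),
\end{gather}
where coefficients with a negative index vanish. For complex $|z|\le\frac12\min(1-q,\alpha)$, the factor $|z+d_{ij}|$ lies between two positive multiples of $i+j$. Induction gives $|b_{ij}|\le C^{i+j}/(i+j)!$ for some constant $C$. The series therefore converges for all $\tau>0$ and can be differentiated term by term in $\tau$ and $z$. Inserting $Y$ in the left side of Eq.~(\ref{lin}) gives $z^2\tau^z$. Hence
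\begin{equation}
N=A_1Y(\tau;0)+A_2\,\partial_zY(\tau;0)
\label{sol2}
\end{equation}
is a solution. Its two terms behave as $1$ and $\ln\tau$ for $\tau\to0$, so they are independent. The constants are fixed by $N=N_0$ and $\dot N=gE_0$ at $\tau=1$. If one imposes $n_5\propto\mu_5T^2$ with $c_s^2\ne1/3$, as Ref.~\cite{SWPW} allows, the linear equation is again solved by this series, with $\alpha$ replaced by $2c_s^2$.

We now bound the error. Fix the medium, $S_0$ and $B_0$, and let $N_0,E_0=O(\delta)$ with $\delta\to0$. This places no restriction on the size of $a_1$ and $a_2$. Let $(N,\cE,S)$ be the solution of the nonlinear equations (\ref{ode}). Since $H_0=\varepsilon(S_0,0)+O(\delta^2)$, the definition of $K$ gives $S-S_0=O(\delta^2)$ and $N=O(\delta)$ at all times. Then $\cE=O(\delta)$ by Eq.~(\ref{Emax}). Evenness in $N$ implies that $\hat\sigma-\sigma_0$ and $\hat\chi-\chi_0$ are $O(\delta^2)$. We also have
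\begin{equation}
\int_0^\infty(\tau^\beta\cE^2+\tau^{-\beta}N^2)\,dt=O(\delta^2).
\label{L2}
\end{equation}
The first term is bounded by a multiple of $S_\infty-S_0$. The bound on the second is immediate for $\beta>0$. For $\beta=0$ it follows by integrating
\[
g^2N^2/\hat\chi=-\frac{d}{dt}(g\zeta N\cE)+g^2\zeta\cE^2-g(\hat\sigma+\alpha\zeta)N\cE
\]
and bounding the last term by $g^2N^2/2\hat\chi+\hat\chi(\hat\sigma+\alpha)^2\cE^2/2$.

Let $\Delta N$ and $\Delta\cE$ be the differences between the nonlinear and linear solutions. They vanish initially and satisfy $\Delta\dot N=g\Delta\cE$ and
\begin{gather}
\zeta\Delta\dot\cE=-\tau^\beta\sigma_0\Delta\cE-g\Delta N/\chi_0+h,\label{diff}\\
h=-\tau^\beta(\hat\sigma-\sigma_0)\cE-gN(\hat\chi^{-1}-\chi_0^{-1}).\nonumber
\end{gather}
It follows that
\[
\frac{d}{dt}\left[\frac{(\Delta N)^2}{2\chi_0}+\frac{\zeta(\Delta\cE)^2}2\right]
\le-\tau^\beta\sigma_0(\Delta\cE)^2+h\,\Delta\cE\le\frac{\tau^{-\beta}h^2}{4\sigma_0}.
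\]
By Eq.~(\ref{L2}) the integral of the right side is $O(\delta^6)$, so $\Delta N=O(\delta^3)$. The argument leading to Eq.~(\ref{Emax}), applied to Eq.~(\ref{diff}), then bounds $\Delta\cE$. We conclude that
\begin{equation}
\sup_{\tau\ge1}\,(|\Delta N|+|\Delta\cE|)=O(\delta^3).
\label{err}
\end{equation}
Thus Eqs.~(\ref{sol1}) and (\ref{sol2}) are accurate uniformly in time for any strength of the anomaly. Inserted in Eq.~(\ref{energy}), they give $\tau^{1+c_s^2}\varepsilon$ with a uniform error $O(\delta^4)$.

Weak rotating fields have a similar closed form when $q=c_s^2$. To linear order in $\cE$ and $\cB$, the quantities $S$ and $N$ are constant. With $w=\hat\sigma\tau^\alpha/\alpha$, $\tilde k=k/\alpha$ and $\tilde\nu=-\tilde k\kappa\hat\mu/\hat\sigma$, Eq.~(\ref{ode}) gives $w^2\cB''+w(1+w)\cB'+(\tilde k^2+\tilde\nu w)\cB=0$. Its solutions are combinations of
\begin{equation}
w^{\pm i\tilde k}M(\tilde\nu\pm i\tilde k,\,1\pm2i\tilde k,\,-w).
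\label{modes}
\end{equation}
At $\mu_5=0$ these are the modes of Ref.~\cite{HM}. For $k\mu_5>0$ they grow as $\tau^{k\kappa\mu_5/\sigma}$, which is the chiral plasma instability in Bjorken flow. Its nonlinear saturation is derived in Sec.~\ref{sec:late}.

\subsection{EoS with arbitrary chiral chemical potential}
\label{sec:dense}

When $\mu_5/T$ is not small, heating must be kept. The equations can still be integrated for a good conductor. Fix $S_0$ and $N_0$, and let
\begin{equation}
\sigma\propto\Lambda,\qquad g\propto\Lambda^{1/2},\qquad E_0=O(\Lambda^{-1/2}),\qquad\Lambda\to\infty .
\end{equation}
In a given medium this is the limit $\tau_0\propto\Lambda$ with $E_0,B_0\propto\Lambda^{-1/2}$. It keeps $\gamma_0$ fixed, so it is not an expansion in the anomaly. Since $T>0$, we may regard
\[
\Phi(N,\hat\varepsilon)=g^2\hat\mu/\hat\sigma
\]
as a smooth function of $N$ and $\hat\varepsilon$. It does not depend on $\Lambda$.

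For $\Lambda\ge1$ the sets $K$ lie in one compact set. Equation~(\ref{Emax}) gives $\cE=O(\Lambda^{-1/2})$. Then $\hat\varepsilon-\varepsilon_0$ and $Z-N$ are $O(1/\Lambda)$ by Eqs.~(\ref{energy}) and (\ref{Z}). Also $\dot N=O(1)$ and $\dot S=O(\tau^\beta)$, so the last term of Eq.~(\ref{Z}) is $O(\zeta/\Lambda)$. Therefore
\begin{equation}
\dot Z=-\tau^{-\beta}\Phi(Z,\varepsilon_0)+O\big((\tau^{-\beta}+\zeta)/\Lambda\big).
\end{equation}

Let $N_*$ solve this equation without the remainder, starting from $N_0$. For $\beta>0$, both $\tau^{-\beta}$ and $\zeta$ are integrable in $t$, and Gronwall's inequality gives $Z-N_*=O(1/\Lambda)$ at all times. For $\beta=0$ we use that $N\Phi>0$ for $N\ne0$, and that $\partial_N\Phi\ge c>0$ on an interval around $N=0$. The function $N_*$ enters the middle half of this interval at a time independent of $\Lambda$ and stays there. Gronwall's inequality applies up to that time. Afterwards $d|Z-N_*|/dt\le-c|Z-N_*|+O(1/\Lambda)$, so the bound persists.

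Separating variables, we find that $N=N_*+O(1/\Lambda)$ and $\hat\varepsilon=\varepsilon_0+O(1/\Lambda)$ uniformly in $\tau$, where
\begin{equation}
\int_{N_*}^{N_0}\frac{\hat\sigma}{\hat\mu}\bigg|_{\hat\varepsilon=\varepsilon_0}dN
=\kappa^2B_0^2\,\frac{1-\tau^{-\beta}}\beta .
\label{quad}
\end{equation}
For $\beta=0$ the last factor is $\ln\tau$. If $N_0=0$, then $N_*=0$.

For the EoS (\ref{eos}) and constant $\sigma$, the integral is elementary. Take $N_0>0$ and write $p_0=\varepsilon_0/3$. On the curve $\hat\varepsilon=\varepsilon_0$ we have
\begin{equation}
\hat T=(p_0/f)^{1/4},\qquad\hat\mu=\sqrt u\,\hat T,\qquad N_*=2\sqrt u\,(c_1+2c_2u)\,\hat T^3 .
\label{param}
\end{equation}
Differentiation gives
\[
\frac{dN_*}{\hat\mu}=\sqrt{p_0}\left[\frac{c_1}{u\sqrt f}+\frac{3(4c_0c_2-c_1^2)}{2f^{3/2}}\right]du .
\]
Equation~(\ref{quad}) then becomes
\begin{gather}
\sigma\sqrt{p_0}\,[\Psi(u_0)-\Psi(u)]=3\kappa^2B_0^2\,(1-\tau^{-1/3}),\nonumber\\
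\Psi(u)=\frac{3(c_1+2c_2u)}{\sqrt f}-\frac{c_1}{\sqrt{c_0}}\ln\frac{2c_0+c_1u+2\sqrt{c_0f}}{u}.
\label{sol3}
\end{gather}
This single formula covers the dense limit, the hot limit and the crossover between them.

It also shows why the complete EoS is needed. At large $u$, Eq.~(\ref{param}) gives $N_*/\hat\mu=4\sqrt{p_0c_2}\,[1+O(u^{-2})]$, while $N_*$ and $\hat\mu$ each vary at order $1/u$. Thus $d\ln\hat\mu/d\ln N_*\to1$, whereas the law $n_5\propto\mu_5^3$ would give $1/3$. Even in a very cold plasma, heating changes $\mu_5$ at the same order as the loss of chiral charge does.

\subsection{Late-time solutions}
\label{sec:late}

We return to the full equations (\ref{ode}), with any $k$ and no small parameter. Set $X=N$ for $k=0$ and $X=\cB$ for $k\ne0$. Along a given solution, $(X,\cE)$ obeys the linear system
\begin{equation}
\dot X=P\cE,\qquad\zeta\tau^{-\beta}\dot\cE=-\hat\sigma\cE-\tau^{-\beta}RX .
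\label{XE}
\end{equation}
Here $(P,R)=(g,\,g/\hat\chi)$ for $k=0$ and $(P,R)=(-k,\,\kappa\hat\mu-k\zeta)$ for $k\ne0$. In both cases $P$ is constant and $R$ converges. We call a solution \emph{exceptional} if $X=o(|\cE|)$ as $\tau\to\infty$, which includes the case $X\equiv\cE\equiv0$. All other solutions are called \emph{regular}.

We first show that exceptional solutions are rare. Fix $k$ and $I$, or $B_0$ if $k=0$, so that the phase space has coordinates $(X,\cE,S)$. Let $\Omega=\int_1^\tau\sigma\,d\tau'$, which grows like $\tau^{1-q}$. For a nonzero exceptional solution, Eq.~(\ref{XE}) gives $d\ln|\cE|/d\tau=-\sigma[1+o(1)]$. Hence $r\equiv(X^2+\cE^2)^{1/2}=O(e^{-3\Omega/4})$.

The divergence of the flow in phase space is $-\tau\sigma+\dot S\,\partial_S\ln(\hat\sigma/\hat T)$, and its second term is integrable in $t$. So the Jacobian $J$ of the flow lies between two positive multiples of $e^{-\Omega}$. Each exceptional solution therefore satisfies
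\[
r^{4/3}\le jJ,\qquad r\le j/\tau,\qquad S\le j\qquad\text{for all }\tau\ge1
\]
with some integer $j$. Let $D_j$ be the set of initial data obeying these bounds. Its volume equals the integral of $1/J$ over its image at time $\tau$, so
\[
{\rm vol}(D_j)\le\int_0^jdS\int_0^{j/\tau}jr^{-4/3}\,2\pi r\,dr=3\pi j^2(j/\tau)^{2/3}.
\]
Letting $\tau\to\infty$ and taking the union over $j$, we see that \emph{the exceptional initial data have measure zero.}

For a regular solution, consider $\rho=\cE/X$. It obeys
\begin{equation}
\zeta\tau^{-\beta}\dot\rho=-(\hat\sigma+\zeta\tau^{-\beta}P\rho)\rho-\tau^{-\beta}R .
\label{ric}
\end{equation}
By regularity there is an $L$ such that $|\rho|<L$ at arbitrarily late times, and we may take $L>2\sup|R|/\inf\hat\sigma$. Once $\zeta|P|L<\frac12\inf\hat\sigma$, Eq.~(\ref{ric}) makes $|\rho|$ decrease at $|\rho|=L$. Thus $\rho$ is eventually bounded and $X$ has no further zeros. Equation~(\ref{relax}) now gives
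\begin{equation}
\tau^\beta\dot X/X=\tau^\beta P\rho\to-PR_\infty/\hat\sigma_\infty .
\label{rate}
\end{equation}

For $\beta>0$, which includes constant $\sigma$, this shows that $\dot X/X$ is integrable. Hence $X_\infty\ne0$. In particular, for $k=0$ every regular solution has
\begin{equation}
n_5\simeq\frac{N_\infty}\tau,\quad N_\infty\neq0,\qquad
E\simeq-\frac{\kappa\mu_5B}\sigma\propto\tau^{-1-\beta},
\label{freeze}
\end{equation}
where we used Eq.~(\ref{Elim}). For $k\neq0$, $\tau B$ has a nonzero limit, and $N_\infty$ and the electric field follow from Eqs.~(\ref{I}) and (\ref{Elim}).

In the rest of this subsection $\beta=0$ and the solution is regular. We define
\begin{equation}
\gamma=\frac{\kappa^2I}{\hat\sigma_\infty\hat\chi_\infty},\qquad I=B_0^2+\frac{2k}\kappa n_{5,0}.
\label{gamma}
\end{equation}
For $k=0$, Eq.~(\ref{rate}) reads $\dot N/N\to-\gamma<0$. For $k\neq0$, Eqs.~(\ref{rate}) and (\ref{I}) give
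\[
\dot\cB/\cB\to\frac{\kappa^2(I-\cB_\infty^2)}{2\hat\sigma_\infty\hat\chi_\infty}.
\]
If $\cB_\infty\ne0$, this limit must vanish, so $\cB_\infty^2=I>0$ and $N_\infty=0$. If $\cB_\infty=0$, the limit cannot be positive, so $I\le0$. The sign of $I$ thus selects the final state. We now find the rates of approach.

Suppose first that $k=0$ or $I<0$. Then $\dot X/X$ has the negative limit $-\gamma$ or $\gamma/2$, respectively, so $X$ and $\cE$ are bounded by a negative power of $\tau$. By Eq.~(\ref{ode}), $\hat\sigma$ and $R$ approach their limits at a power rate. The difference $v=\rho-\rho_\infty$ satisfies
\[
\zeta\dot v=-\hat\sigma v-(\hat\sigma\rho_\infty+R)-\zeta P\rho^2 .
\]
By Eq.~(\ref{relax}), $v$ also decays at a power rate and is integrable in $t$. Integrating $\dot X/X=P\rho$, we obtain, with a constant $A\ne0$ in each case,
\begin{align}
k=0:&\qquad n_5\simeq A\tau^{-1-\gamma},\qquad E\simeq-\frac{\gamma\,n_5}{\kappa B_0},\label{late1}\\
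I<0:&\qquad B\simeq A\tau^{-1-|\gamma|/2},\qquad\tau n_5\to\frac{\kappa I}{2k}.\label{late2}
\end{align}

Next let $k\neq0$ and $I=0$. Now $\dot\cB/\cB\to0$, which implies $\zeta/\cB^2\to0$. Using $N=-\kappa\cB^2/2k$, we find that $v=\cE/\cB^3$ obeys
\[
\zeta\dot v=-\Big(\hat\sigma+3\zeta\frac{\dot\cB}\cB\Big)v+\frac{\kappa^2}{2k\hat\chi}+\frac{k\zeta}{\cB^2}.
\]
By Eq.~(\ref{relax}), $d\cB^{-2}/dt=2kv\to\kappa^2/(\hat\sigma_\infty\hat\chi_\infty)$. The decay is therefore logarithmic,
\begin{equation}
I=0:\qquad\tau^2B^2=-\frac{2k}\kappa\,\tau n_5\simeq\frac{\hat\sigma_\infty\hat\chi_\infty}{\kappa^2\ln\tau}.
\label{late3}
\end{equation}

Finally let $k\ne0$ and $I>0$. Here $\cE\to0$ by Eq.~(\ref{Elim}), and $\dot S$, $\dot N$, $\dot\cB$ are bounded. So $Z-N$ and the last term of Eq.~(\ref{Z}) are $o(\zeta)$, and
\begin{equation}
\dot Z=-\tilde\gamma(t)Z+\zeta\left[\frac{k\gamma\hat\chi_\infty}\kappa+o(1)\right],\qquad
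\tilde\gamma=\frac{\kappa^2\cB^2}{\hat\sigma\hat\chi}\to\gamma .
\label{Zlate}
\end{equation}
If $\gamma>\alpha$, variation of constants gives $\tau^\alpha Z\to k\gamma\hat\chi_\infty/[\kappa(\gamma-\alpha)]$. If $\gamma\le\alpha$, it gives $Z,N=O(\tau^{-3\gamma/4})$. The same bound then holds for $\cE$ by Eq.~(\ref{relax}), and hence for $S-S_\infty$ and $\tilde\gamma-\gamma$. Thus
\[
\frac{d}{dt}(\tau^\gamma Z)=O(\tau^{-\gamma/2})+\tau^{\gamma-\alpha}\left[\frac{k\gamma\hat\chi_\infty}\kappa+o(1)\right],
\]
which can be integrated directly. Since $\tau\mu_5=\tau^\alpha N/\hat\chi$, the result is
\begin{equation}
k\ne0,\ I>0:\qquad\tau^2B^2\to I,\qquad
\begin{cases}
\kappa\tau\mu_5\to k\gamma/(\gamma-\alpha),&\gamma>\alpha,\\
\kappa\tau\mu_5\simeq k\alpha\ln\tau,&\gamma=\alpha,\\
\tau^{1+\gamma}n_5\to A,&\gamma<\alpha .
\end{cases}
\label{late4}
\end{equation}
In the last line $A$ is finite, and we have not excluded that it vanishes.

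For $I>0$, including $k=0$, the exponent can be bounded from the initial data. Here $N_\infty=0$, and $\sigma\chi$ is homogeneous of degree one, so $\hat\sigma_\infty\hat\chi_\infty=\sigma_0\chi_0S_\infty/S_0$. Since $(S_\infty,0)\in K$, we find
\begin{equation}
\left[\frac{\varepsilon(s_0,0)}{H_0}\right]^{1/(1+c_s^2)}\frac{\kappa^2I}{\sigma_0\chi_0}
\ \le\ \gamma\ \le\ \frac{\kappa^2I}{\sigma_0\chi_0}.
\label{bounds}
\end{equation}
For $k=0$ the upper bound is $\gamma_0$, and $H_0=\varepsilon_0+E_0^2/2$. In the regime of Sec.~\ref{sec:hot} this gives $\gamma=\gamma_0[1+O(\delta^2)]$, in agreement with $F\simeq w^{-\nu}$.

\subsection{Discussions}
\label{sec:disc}

The exponent $\gamma$ has a simple origin. In a plasma at rest the chiral charge relaxes at the rate $\kappa^2B^2/(\sigma\chi)$ \cite{HHYY,FFS}. In Bjorken flow this rate scales as $\tau^{-1-\beta}$. For constant $\sigma$ it falls below the expansion rate $1/\tau$, and the charge freezes out as in Eq.~(\ref{freeze}). For $\sigma\propto T$ the two rates keep a fixed ratio, whatever the value of $c_s$. The first-order solution of Ref.~\cite{Peng} has $\tau n_5$ tending to a constant that is generically nonzero, while the true limit is zero. As $\gamma$ is of order $\kappa^2$, the difference first appears at second order, through the term $-\gamma\ln\tau$ in the expansion of $\tau^{-\gamma}$.

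Two observations of Ref.~\cite{SWPW} can be made precise. That work found that $E$ changes sign for large positive $a_1$. In fact it does so for every $a_1>0$, that is, whenever $n_{5,0}E_0B_0>0$ and $k=0$. Otherwise $|N|$ would never decrease, and Eq.~(\ref{Elim}) would give $NEB<0$ at late times, which is a contradiction.

The same work considered whether $n_5$ can oscillate. Equation~(\ref{kummer}) can be written as $(we^wN')'+\nu e^wN=0$. For an integer $\nu=j\ge1$ it has the solution $e^{-w}L_{j-1}(w)$, where the Laguerre polynomial $L_{j-1}$ has $j-1$ positive zeros. By Sturm's comparison theorem, $n_5$ in Eq.~(\ref{sol1}) changes sign at most $\lceil\nu\rceil$ times.

For rotating fields with $kn_{5,0}>0$, Eq.~(\ref{late4}) describes the end of the instability (\ref{modes}). All the chiral charge turns into magnetic helicity, and $\tau^2B^2$ grows by exactly $2kn_{5,0}/\kappa$, however small the seed field is. In a plasma at rest, $\kappa\mu_5$ tends to the wave number of the field \cite{BFR,MT}, which here is $k/\tau$. The expansion multiplies this tracking value by $\gamma/(\gamma-\alpha)$ when $\gamma>\alpha$, and the other laws in Eq.~(\ref{late4}) replace it when $\gamma\le\alpha$.

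For comparison with simulations, the fields in the laboratory frame are
\begin{equation}
{\bf E}_L=E\cosh\eta\,{\bf m}-B\sinh\eta\,\hat{\bf z}\times{\bf m},\qquad
{\bf B}_L=B\cosh\eta\,{\bf m}+E\sinh\eta\,\hat{\bf z}\times{\bf m}.
\end{equation}
With $\tau_0$ restored, $\gamma_0=\kappa^2B_0^2\tau_0/(\sigma_0\chi_0)=a_1a_2/(\sigma_0\tau_0)$. The values $(a_1,a_2)=(0.5,0.2)$ and $\sigma_0\tau_0\lesssim0.1$ considered in Ref.~\cite{SWPW} correspond to $\gamma_0\gtrsim1$. Realistic fields give much smaller values. For three light flavors with $eB_0=m_\pi^2$, $T_0=300$~MeV, $\sigma_0=10$~MeV and $\tau_0=0.6$~fm, one has $\gamma_0\approx4\times10^{-4}$. The late-time laws also require $\sigma\tau\gg1$, which a quark-gluon plasma does not reach. The results relevant on its time scale are Eqs.~(\ref{sol1}) and (\ref{sol2}).

\section{Summary and conclusions}
\label{sec:sum}

We have solved anomalous MHD in Bjorken flow without expanding in the anomaly. For a hot plasma the solution is Eq.~(\ref{sol1}) or (\ref{sol2}), with the uniform error bound (\ref{err}). For a good conductor with any $\mu_5/T$ it is the quadrature (\ref{quad}), which takes the elementary form (\ref{sol3}) for a free gas with constant conductivity.

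For the full nonlinear equations we proved global existence and found the late-time behavior outside a set of initial data of measure zero. With constant conductivity the chiral charge freezes out. With $\sigma\propto T$ the evolution follows Eqs.~(\ref{late1})--(\ref{late3}) and (\ref{late4}). These laws are governed by the single exponent (\ref{gamma}), which for $I>0$ obeys the bounds (\ref{bounds}).

We have not obtained a closed form at finite times when heating is strong and $\sigma\tau_0$ is not large. We have also not addressed viscosity, chirality-flipping processes, or stability against perturbations outside the class (\ref{ansatz}). Within this class, the solutions, the conserved quantity $I$ and the exponents give tests of anomalous MHD codes at any strength of the anomaly.

\begin{thebibliography}{99}
\bibitem{Vilenkin} A.~Vilenkin, Phys. Rev. D {\bf 22}, 3080 (1980).
\bibitem{FKW} K.~Fukushima, D.~E.~Kharzeev and H.~J.~Warringa, Phys. Rev. D {\bf 78}, 074033 (2008).
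\bibitem{JS} M.~Joyce and M.~Shaposhnikov, Phys. Rev. Lett. {\bf 79}, 1193 (1997).
\bibitem{AY} Y.~Akamatsu and N.~Yamamoto, Phys. Rev. Lett. {\bf 111}, 052002 (2013).
\bibitem{Bjorken} J.~D.~Bjorken, Phys. Rev. D {\bf 27}, 140 (1983).
\bibitem{Roy} V.~Roy, S.~Pu, L.~Rezzolla and D.~Rischke, Phys. Lett. B {\bf 750}, 45 (2015).
\bibitem{SWPW} I.~Siddique, R.-j.~Wang, S.~Pu and Q.~Wang, arXiv:1904.01807.
\bibitem{WCP} R.-j.~Wang, P.~Copinger and S.~Pu, arXiv:2004.06408.
\bibitem{Peng} H.-H.~Peng, S.~Wu, R.-j.~Wang, D.~She and S.~Pu, arXiv:2211.11286.
\bibitem{SS1} M.~Shokri and N.~Sadooghi, Phys. Rev. D {\bf 96}, 116008 (2017).
\bibitem{SS2} N.~Sadooghi and M.~Shokri, arXiv:1806.06652.
\bibitem{HM} M.~Haddadi Moghaddam, arXiv:2612.28546.
\bibitem{HHYY} K.~Hattori, Y.~Hirono, H.-U.~Yee and Y.~Yin, arXiv:1711.08450.
\bibitem{FFS} D.~G.~Figueroa, A.~Florio and M.~Shaposhnikov, arXiv:1904.11892.
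\bibitem{BFR} A.~Boyarsky, J.~Fr\"ohlich and O.~Ruchayskiy, Phys. Rev. Lett. {\bf 108}, 031301 (2012).
\bibitem{MT} C.~Manuel and J.~M.~Torres-Rincon, arXiv:1501.07608.
\bibitem{ALSS} B.~Armstrong, A.~J.~Long, K.~Seller and G.~Sigl, arXiv:2605.06795.
\bibitem{SonS} D.~T.~Son and P.~Sur\'owka, Phys. Rev. Lett. {\bf 103}, 191601 (2009).
\bibitem{DLMF} F.~W.~J.~Olver {\it et al.} (eds.), {\it NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Secs.~13.2, 13.3 and 13.7.
\end{thebibliography}

\end{document}
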